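\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Ld}{\mathcal{L}^{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal{GMS}}
\newcommand{\dTL}{d_{TL^1}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Continuum limit of graph Mumford--Shah functionals]{A short proof of the continuum limit of Mumford--Shah functionals on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caroccia, Chambolle and Slep\v{c}ev that Mumford--Shah functionals on random geometric graphs $\Gamma$-converge to a weighted continuum Mumford--Shah functional. The lower bound comes from one pointwise inequality for truncations. The upper bound comes from sampling a translate of the target function and averaging over the translation. No compactness or density theorem in $SBV$ is used, and no convergence theorem for nonlocal functionals. The argument also yields compactness, and the correct limit for the exponent $p=1$, where the original formula fails.
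\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Graph Mumford--Shah functionals are regularizers for labeled data. They smooth the labels where these vary slowly, but charge only a bounded price for an edge along which they change abruptly, so that sharp transitions survive denoising. Caroccia, Chambolle and Slep\v{c}ev \cite{CCS} determined the large-sample limit of these functionals. Our purpose is to prove their theorem in a simpler way.

\medskip
\emph{Geometric graph setting.} Take points $x_1,\dots,x_n\in\R^d$, a concave function $\zeta$, a kernel $\eta_\e(t)=\e^{-d}\eta(t/\e)$ and exponents $p,q$. The energy of a real function $u$ on these points is
\begin{equation}\label{eq:GMS}
\G_{\e,n}(u):=\frac1{\e n^2}\sum_{i\ne j}\zeta\Big(\e^{1-p+q}\frac{|u(x_i)-u(x_j)|^p}{|x_i-x_j|^q}\Big)\eta_\e(|x_i-x_j|).
\end{equation}
For independent samples and $(\log n/n)^{1/d}\ll\e_n\ll1$, it is shown in \cite{CCS} that $\G_{\e_n,n}$ $\Gamma$-converges to a weighted Mumford--Shah functional.

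That proof passes through two auxiliary functionals and cuts the kernel near zero and near infinity. Its lower bound is reduced by slicing to the one-dimensional theorem of Gobbino and Mora \cite{GM}. Its upper bound is obtained for piecewise smooth functions and then extended by the density theorem of Cortesani and Toader \cite{CT}. It also needs transport maps adapted to the boundary of the domain. Two observations let us omit all of these steps.
\begin{itemize}
\item[I.] Up to an additive constant, the energy of an edge dominates a multiple of the difference quotient of any truncation of $u$ (Lemma \ref{lem:key}). Difference quotients converge in the sense of distributions, so this inequality passes to the limit. Narrow truncations then give the gradient term and exclude a Cantor part, while truncations to an interval inside a jump give the surface term.
\item[II.] Sampling the translate $u(\cdot+h)$ instead of $u$ leaves every edge vector $x_j-x_i$ unchanged, so the denominator in \eqref{eq:GMS} is never perturbed. Averaging in $h$ turns each summand into a Lebesgue integral, which can be estimated for every $u$ of finite energy. Some $h$ does at least as well as the average.
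\end{itemize}
From the literature we use Bernstein's inequality, a characterization of $TL^1$ convergence, and textbook properties of $BV$ functions.

\medskip
\emph{Organization.} Section \ref{sec:setting} contains the assumptions and the statements. Section \ref{sec:prelim} recalls the topology and compares the sample with its histogram. The main theorem is proved in Section \ref{sec:gamma} and compactness in Section \ref{sec:compact}. Section \ref{sec:p1} treats $p=1$. Appendix \ref{sec:app} recalls a standard extension by reflection.

\subsection{Related works}
The continuum model is due to Mumford and Shah \cite{MS}. Its approximation by finite differences was conjectured by De Giorgi, proved by Gobbino \cite{Gob}, and generalized in \cite{GM}; see also \cite[Chapter 5]{Bra}. These proofs obtain the lower bound from a one-dimensional discrete problem. The recent theory of convolution-type energies in \cite{BDSTV} takes Gobbino's theorem as an input, and the analysis of symmetric total variation on point clouds in \cite{AKT} adapts his one-dimensional argument. Ruf \cite{Ruf} studies related energies on stochastic lattices. The $TL^1$ framework was introduced by Garc\'ia Trillos and Slep\v{c}ev \cite{GTS}.

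Several ideas below come from earlier work. Alberti and Mantegazza \cite{AM} proved the $SBV$ compactness theorem by applying the chain rule to functions of small oscillation. Observation I applies their idea directly to finite differences, and its inequality is a discrete relative of the calibration conditions in \cite{ABD}. Averaging over translations is a familiar device for discretizing free discontinuity problems on grids; see for instance \cite{Cha}. Lemma \ref{lem:slice} is a local form of the pointwise estimate in \cite{Gob,GM}. Binning at an intermediate scale comes from M\"uller and Penrose \cite{MP} and from \cite{CCS}, although here the bins can ignore the boundary. The mollification in Section \ref{sec:compact} is the usual route to compactness for nonlocal energies, as in \cite{GTS}.

\section{Setting and Main Results}\label{sec:setting}

\subsection{Continuum Mumford--Shah functional}
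Let $\Omega\subset\R^d$, $d\ge2$, be a bounded open set with Lipschitz boundary. Let $\rho$ be a probability density that is continuous and positive on $\overline\Omega$, extended by zero to $\R^d$. Fix $p\ge1$ and $q\in[0,p)$, and assume:
\begin{itemize}
\item[(A)] $\zeta:[0,\infty)\to[0,\infty)$ is concave and nondecreasing, with $\zeta(0)=0$ and $0<\zeta'(0)<\infty$;
\item[(B)] $\eta:[0,\infty)\to[0,\infty)$ is nonincreasing, with $0<\int_0^\infty(t^d+t^{p-q+d-1})\eta(t)\,dt<\infty$.
\end{itemize}
Put $\Theta:=\sup\zeta\in(0,\infty]$, with the convention $\infty\cdot0=0$, and
\begin{equation}\label{eq:const}
\vartheta:=\int_{\R^d}|\xi|^{-q}|\xi\cdot e|^p\,\eta(|\xi|)\,d\xi,\qquad
\sigma:=\int_{\R^d}|\xi\cdot e|\,\eta(|\xi|)\,d\xi ,
\end{equation}
where $e$ is any unit vector. Polar coordinates show that these are the constants $\vartheta_\eta(p,q)$ and $\sigma_\eta$ of \cite{CCS}.

We follow the notation of \cite{AFP}. A function $u\in BV_{\rm loc}$ has an approximate limit $\tilde u$ outside a set $S_u$. Up to an $\Hd$-null set, $S_u$ equals the jump set $J_u$, on which $u$ has traces $u^-<u^+$ and normal $\nu_u$. Moreover
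\[
Du=\nabla u\,\Ld+D^cu+(u^+-u^-)\nu_u\,\Hd\res J_u .
\]
We write $D_\xi u:=Du\cdot\xi$. The space $SBV^p$ consists of the $u\in BV$ with $D^cu=0$, $\nabla u\in L^p$ and $\Hd(J_u)<\infty$. Truncations are denoted by
\[
u^{a,b}:=\min\{\max\{u,a\},b\},\qquad u^M:=u^{-M,M}.
\]
For $p>1$ and $u\in SBV^p(\Omega)$ define
\begin{equation}\label{eq:MS}
MS(u):=\vartheta\,\zeta'(0)\int_\Omega|\nabla u|^p\rho^2\,dx+\sigma\,\Theta\int_{S_u}\rho^2\,d\Hd .
\end{equation}
We extend $MS$ to $L^1(\Omega)$ in the usual way. It is $+\infty$ on bounded functions outside $SBV^p(\Omega)$, and $MS(u)=\sup_M MS(u^M)$ in general. This agrees with \eqref{eq:MS} on $SBV^p(\Omega)$, by the chain rule and monotone convergence.

\subsection{Point cloud Mumford--Shah functional}
Let $x_1,x_2,\dots$ be independent samples of $\mu:=\rho\,\Ld$, and let $\mu_n:=\frac1n\sum_{i\le n}\delta_{x_i}$. Let $\e_n>0$ satisfy
\begin{equation}\label{eq:eps}
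\e_n\to0,\qquad \frac{n\e_n^d}{\log n}\to\infty .
\end{equation}
We write $\G_n:=\G_{\e_n,n}$, and $\e$ for $\e_n$ inside proofs.

\subsection{Main results}
The following is the main theorem of \cite{CCS}.

\begin{theorem}[$\Gamma$-convergence]\label{thm:main}
Let $p>1$ and $q\in[0,p)$, and assume (A), (B) and \eqref{eq:eps}. Almost surely, $\G_n$ $\Gamma$-converges to $MS$ in the $TL^1$ sense.
\end{theorem}

The hypothesis $\rho\in C^1(\Omega)$ made in \cite{CCS} is not needed. We also recover the compactness theorem of that paper.

\begin{theorem}[Compactness]\label{thm:compact}
Let $p\ge1$ and $q\in[0,p)$, and assume (A), (B) and \eqref{eq:eps}. Almost surely, every sequence with $\sup_n\{\|u_n\|_\infty+\G_n(u_n)\}<\infty$ is relatively compact in $TL^1$.
\end{theorem}

\begin{remark}\label{rem:p1}
The statement in \cite{CCS} also allows $p=1$, but it cannot hold there. Let $u$ equal $z>0$ on a ball $B\Subset\Omega$ and $0$ elsewhere. Formula \eqref{eq:MS} gives $\sigma\Theta\int_{\partial B}\rho^2\,d\Hd$ for every $z$, while along the mollifications of $u$ it tends to $\vartheta\zeta'(0)z\int_{\partial B}\rho^2\,d\Hd$. Taking $z$ small shows that \eqref{eq:MS} is not lower semicontinuous, so it is not a $\Gamma$-limit. The limit for $p=1$ is identified in Theorem \ref{thm:p1}.
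\end{remark}

\section{$\Gamma$-convergence and the $TL^1$ topology}\label{sec:prelim}

For $u\in L^1(\mu)$ and $v\in L^1(\mu_n)$ set
\[
\dTL(v,u):=\inf_\pi\int\big(|x-y|+|u(x)-v(y)|\big)\,d\pi(x,y),
\]
where $\pi$ ranges over the couplings of $\mu$ and $\mu_n$. We say that $u_n\to u$ in $TL^1$ if $\dTL(u_n,u)\to0$. Suppose that $\pi_n$ are couplings with $\int|x-y|\,d\pi_n\to0$. Then, by \cite[Proposition 3.12]{GTS},
\begin{equation}\label{eq:TL}
u_n\to u\text{ in }TL^1\quad\Longleftrightarrow\quad\int|u(x)-u_n(y)|\,d\pi_n\to0 .
\end{equation}
The $\Gamma$-convergence in Theorem \ref{thm:main} means that Propositions \ref{prop:liminf} and \ref{prop:limsup} below both hold.

Probability enters only through the next lemma.

\begin{lemma}\label{lem:hist}
Almost surely there are probability densities $\rho_n$ on $\R^d$ and Borel maps $T_n:\R^d\to\R^d$ such that:
\begin{itemize}
\item[(i)] $T_n$ pushes $\rho_n\Ld$ forward to $\mu_n$, and $\sup|T_n-\Id|=o(\e_n)$;
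\item[(ii)] the $\rho_n$ are uniformly bounded, vanish outside a fixed ball, and converge to $\rho$ locally uniformly in $\R^d\setminus\partial\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\delta_n$ with $(\log n/n)^{1/d}\ll\delta_n\ll\e_n$, and tile $\R^d$ by cubes $Q$ of side $\delta_n$. Let $\rho_n:=\mu_n(Q)/|Q|$ on $Q$. If $Q$ contains $N\ge1$ sample points, divide it into $N$ parts of equal volume and let $T_n$ send one part to each point. On empty cubes let $T_n=\Id$. This gives (i).

Fix $t>0$. Since $\mu(Q)\le\|\rho\|_\infty|Q|$, Bernstein's inequality gives
\[
\mathbb P\big(|\mu_n(Q)-\mu(Q)|>t|Q|\big)\le2\exp\Big(-\frac{t^2n\delta_n^d}{2\|\rho\|_\infty+t}\Big)\le n^{-3}
\]
for large $n$. Only $O(n)$ cubes meet $\Omega$. By the Borel--Cantelli lemma, $\max_Q|\mu_n(Q)-\mu(Q)|/|Q|\to0$ almost surely, and (ii) follows.
\end{proof}

From now on we fix a realization for which the lemma holds and the sample points are distinct. To a function $u_n$ on the sample we associate the function $v_n$ on $\R^d$ that equals $u_n\circ T_n$ where $\rho_n>0$, and $0$ elsewhere.

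\begin{lemma}\label{lem:TL}
There are couplings $\pi_n$ of $\mu$ and $\mu_n$ with $\int|x-y|\,d\pi_n\to0$. If $u$ and the $u_n$ are uniformly bounded, then $u_n\to u$ in $TL^1$ if and only if $v_n\to u$ in $L^1(\Omega)$.
\end{lemma}

\begin{proof}
The measure $(\Id,T_n)_\#(\min\{\rho,\rho_n\}\Ld)$ has marginals dominated by $\mu$ and $\mu_n$. Its mass tends to $1$, because $\rho_n\to\rho$ in $L^1$. Complete it to a coupling $\pi_n$ in any way. Then $\int|x-y|\,d\pi_n\to0$, and the integral in \eqref{eq:TL} equals $\int_\Omega|u-v_n|\rho\,dx+o(1)$.
\end{proof}

\section{Proof of the $\Gamma$-convergence (Theorem \ref{thm:main})}\label{sec:gamma}

\subsection{Edge energies and their limits}
For $s>0$ let
\[
f_\e(s,z):=\e^{-1}\zeta\big(\e^{1-p}s^{-q}|z|^p\big).
\]
This is nonincreasing in $s$ and nondecreasing in $|z|$. We put $f_\e(0,0):=0$. For $x,\xi\in\R^d$ set
\[
\Delta v(x):=v(x+\e\xi)-v(x),\qquad \xi_n:=\frac{T_n(x+\e\xi)-T_n(x)}{\e},\qquad w_n:=\rho_n(x)\rho_n(x+\e\xi).
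\]
By Lemma \ref{lem:hist}, $\xi_n-\xi\to0$ uniformly in $(x,\xi)$. For fixed $\xi$, also $w_n\to\rho^2$ locally uniformly in $x\notin\partial\Omega$. With $\xi_{ij}:=(x_j-x_i)/\e$, part (i) of that lemma gives, for every Borel function $F\ge0$,
\begin{equation}\label{eq:sum}
\frac1{n^2\e^d}\sum_{i,j}F(x_i,\xi_{ij})=\iint F(T_n(x),\xi_n)\,w_n\,dx\,d\xi .
\end{equation}
In particular,
\begin{equation}\label{eq:rep}
\begin{split}
\G_n(u_n)&=\frac1{n^2\e^d}\sum_{i,j}\eta(|\xi_{ij}|)\,f_\e\big(|\xi_{ij}|,u_n(x_j)-u_n(x_i)\big)\\
&=\iint\eta(|\xi_n|)\,f_\e(|\xi_n|,\Delta v_n)\,w_n\,dx\,d\xi .
\end{split}
\end{equation}

The limiting energy of $u\in BV_{\rm loc}$ in the direction $\xi\neq0$ is the measure
\begin{equation}\label{eq:lambda}
\lambda_\xi:=\zeta'(0)|\xi|^{-q}|\nabla u\cdot\xi|^p\,\Ld+\Theta\,|\nu_u\cdot\xi|\,\Hd\res J_u .
\end{equation}
We put $\lambda_0:=0$. By \eqref{eq:const},
\[
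\Lambda:=\int_{\R^d}\eta(|\xi|)\,\lambda_\xi\,d\xi=\vartheta\zeta'(0)|\nabla u|^p\,\Ld+\sigma\Theta\,\Hd\res J_u ,
\]
so that $MS(u)=\int_\Omega\rho^2\,d\Lambda$ for $u\in SBV^p(\Omega)$.

We use two standard facts about $BV$ functions.
\begin{itemize}
\item \emph{Chain rule} \cite[Theorem 3.99]{AFP}. On $\{x\notin S_u: a<\tilde u(x)<b\}$ one has $Du^{a,b}=Du$. On $\{x\in J_u:u^-(x)\le a<b\le u^+(x)\}$ one has $Du^{a,b}=(b-a)\nu_u\Hd$.
\item \emph{Slicing} \cite[Theorems 3.107 and 3.108]{AFP}. Let $u\in BV(\R^d)$ and $\xi\ne0$. For almost every $y\in\xi^\perp$ the function $g_y(t):=u(y+t\xi)$ belongs to $BV(\R)$. It satisfies $g_y'(t)=\nabla u(y+t\xi)\cdot\xi$ almost everywhere, and it jumps exactly where $y+t\xi\in J_u$, with the same traces as $u$. Integrating the absolutely continuous, Cantor and jump parts of $|Dg_y|$ against $|\xi|\,dy$ gives the corresponding parts of $|D_\xi u|$. Likewise, counting measure on $J_{g_y}$ integrates to $|\nu_u\cdot\xi|\Hd\res J_u$.
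\end{itemize}

\subsection{The liminf inequality}

\begin{proposition}\label{prop:liminf}
If $u_n\to u$ in $TL^1$, then $\liminf_n\G_n(u_n)\ge MS(u)$.
\end{proposition}

The proof rests on an inequality between real numbers.

\begin{lemma}\label{lem:key}
Given $s,\tau>0$, put $\alpha:=s^{-q}\zeta(\tau)/\tau$ and $H(L):=\sup_{z\ge0}(Lz-\alpha z^p)$. If $L>0$ and $0<L(b-a)\le\zeta(\tau)$, then every real function $v$ satisfies
\begin{equation}\label{eq:key}
L\,\frac{|\Delta v^{a,b}|}{\e}\le f_\e(s,\Delta v)+H(L).
\end{equation}
\end{lemma}

\begin{proof}
Let $z:=|\Delta v|/\e$. The left side is at most $\min\{Lz,\zeta(\tau)/\e\}$. By (A) we have $\zeta(t)\ge\zeta(\tau)\min\{t/\tau,1\}$, so $f_\e(s,\Delta v)\ge\min\{\alpha z^p,\zeta(\tau)/\e\}$. Finally, $Lz\le\alpha z^p+H(L)$ and $H(L)\ge0$.
\end{proof}

Since $p>1$, the constant $H(L)$ is finite for every $L$.

\begin{lemma}\label{lem:dir}
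Let $0<|\xi|\le s$, and let $v_n$ be uniformly bounded functions on $\R^d$ that converge to $u$ in $L^1(\Omega)$. Suppose that $f_\e(s,\Delta v_n)\Ld$ converges locally weakly$^*$ in $\Omega$ to a Radon measure $\kappa$. Then $D_\xi u$ is a Radon measure in $\Omega$. If moreover $u\in BV_{\rm loc}(\Omega)$, then $D^cu\cdot\xi=0$ and $\kappa\ge(|\xi|/s)^q\lambda_\xi$.
\end{lemma}

\begin{proof}
The quotients $\Delta v_n^{a,b}/\e$ converge to $D_\xi u^{a,b}$ as distributions in $\Omega$. Hence \eqref{eq:key} gives $L|\langle D_\xi u^{a,b},\varphi\rangle|\le\int|\varphi|\,d(\kappa+H(L)\Ld)$ for $\varphi\in C^\infty_c(\Omega)$. That is,
\begin{equation}\label{eq:limit}
L\,|D_\xi u^{a,b}|\le\kappa+H(L)\,\Ld\qquad\text{whenever }0<L(b-a)\le\zeta(\tau).
\end{equation}
An interval $[a,b]$ containing the range of $u$ gives the first claim. Now let $u\in BV_{\rm loc}(\Omega)$.

\emph{Away from the jumps.} Fix $\tau$ and $L$. Countably many sets $\{a<\tilde u<b\}$ with $L(b-a)\le\zeta(\tau)$ cover $\Omega\setminus S_u$. By \eqref{eq:limit} and the chain rule,
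\[
L\,|D_\xi u|\le\kappa+H(L)\,\Ld\qquad\text{on }\Omega\setminus S_u .
\]
The singular parts satisfy $L|D^cu\cdot\xi|\le\kappa$ for every $L$, so $D^cu\cdot\xi=0$. The absolutely continuous parts satisfy $d\kappa/d\Ld\ge L|\nabla u\cdot\xi|-H(L)$ almost everywhere. By convex duality, the supremum of the right side over rational $L>0$ is $\alpha|\nabla u\cdot\xi|^p$. Letting $\tau\to0$, we obtain
\[
\frac{d\kappa}{d\Ld}\ge\zeta'(0)s^{-q}|\nabla u\cdot\xi|^p .
\]

\emph{On the jumps.} Take $L=\zeta(\tau)/(b-a)$. On the Lebesgue-null set $\{x\in J_u:u^-\le a<b\le u^+\}$, inequality \eqref{eq:limit} reads $\zeta(\tau)|\nu_u\cdot\xi|\Hd\le\kappa$. For rational $a<b$ these sets cover $J_u$. Letting $\tau\to\infty$, we obtain $\kappa\ge\Theta|\nu_u\cdot\xi|\Hd\res J_u$.

The two lower bounds for $\kappa$ are mutually singular, so they add.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:liminf}]
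Truncation does not increase $\G_n$ and preserves $TL^1$ convergence. We may therefore assume that $u$ and the $u_n$ are uniformly bounded, and then $v_n\to u$ in $L^1(\Omega)$ by Lemma \ref{lem:TL}. We may also assume that the lower limit is finite. By \eqref{eq:rep} and Fatou's lemma,
\[
\liminf_n\G_n(u_n)\ge\int I(\xi)\,d\xi,\qquad I(\xi):=\liminf_n\int\eta(|\xi_n|)f_\e(|\xi_n|,\Delta v_n)\,w_n\,dx .
\]
In particular $I$ is finite almost everywhere.

Fix $\xi\ne0$ with $I(\xi)<\infty$, and suppose that $s>|\xi|$ satisfies $\eta(s)>0$. For large $n$ we have $|\xi_n|\le s$ for all $x$, so the integrand is at least $\eta(s)f_\e(s,\Delta v_n)w_n$. Recall that $w_n\to\rho^2>0$ locally uniformly in $\Omega$. Along a subsequence realizing $I(\xi)$, the measures $f_\e(s,\Delta v_n)\Ld$ are thus locally bounded in $\Omega$. A further subsequence has a local weak$^*$ limit $\kappa$, and
\[
I(\xi)\ge\eta(s)\int_\Omega\rho^2\,d\kappa .
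\]

Since $\eta$ is positive near $0$, this applies to almost every small $\xi$, and hence to a basis of $\R^d$. Lemma \ref{lem:dir} shows first that $u\in BV_{\rm loc}(\Omega)$, and then that $D^cu=0$ and $I(\xi)\ge\eta(s)(|\xi|/s)^q\int_\Omega\rho^2\,d\lambda_\xi$. Let $s\downarrow|\xi|$. As $\eta$ has at most countably many discontinuities,
\[
I(\xi)\ge\eta(|\xi|)\int_\Omega\rho^2\,d\lambda_\xi\qquad\text{for almost every }\xi\in\R^d .
\]
Integrating in $\xi$ gives $\int_\Omega\rho^2\,d\Lambda\le\liminf_n\G_n(u_n)<\infty$. Since $u$ is bounded, it follows that $u\in SBV^p(\Omega)$, and the left side is $MS(u)$.
\end{proof}

\subsection{The limsup inequality}

\begin{proposition}\label{prop:limsup}
For every $u\in L^1(\Omega)$ there are $u_n\to u$ in $TL^1$ with $\limsup_n\G_n(u_n)\le MS(u)$.
\end{proposition}

We need two lemmas. The first is proved in Appendix \ref{sec:app}. Below, $B(x,r)$ is the closed ball and $B_r:=B(0,r)$.

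\begin{lemma}\label{lem:ext}
A bounded function $u$ with $MS(u)<\infty$ has a bounded extension in $SBV^p(\R^d)$ for which $\Lambda(\R^d)<\infty$ and $\Lambda(\partial\Omega)=0$.
\end{lemma}

\begin{lemma}\label{lem:slice}
For $u\in SBV^p(\R^d)$, $\xi\ne0$, and every ball $B(x_0,r)$,
\[
\int_{B(x_0,r)}f_\e(|\xi|,\Delta u)\,dx\le\lambda_\xi\big(B(x_0,r+\e|\xi|)\big).
\]
\end{lemma}

\begin{proof}
For a slice $g=g_y$ let $\lambda^y:=\zeta'(0)|\xi|^{-q}|g'|^p\mathcal L^1+\Theta\,\mathcal H^0\res J_g$. For almost every $t$,
\begin{equation}\label{eq:1d}
\zeta\big(\e^{1-p}|\xi|^{-q}|g(t+\e)-g(t)|^p\big)\le\lambda^y([t,t+\e]).
\end{equation}
Indeed, if $[t,t+\e]$ contains a jump, use $\zeta\le\Theta$. Otherwise $g$ is absolutely continuous there, and we use $\zeta(z)\le\zeta'(0)z$ and H\"older's inequality.

Let $A:=\{t:y+t\xi\in B(x_0,r)\}$. By Fubini's theorem, $\e^{-1}\int_A\lambda^y([t,t+\e])\,dt\le\lambda^y(A+[0,\e])$. Integration over $\xi^\perp$ against $|\xi|\,dy$ finishes the proof.
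\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limsup}]
If $MS(u)=\infty$, any sequence converging to $u$ will do. One is obtained by sampling smooth approximations of $u$ and diagonalizing. So let $MS(u)<\infty$, and put
\[
m_{n,k}(u):=\inf_v\big\{\G_n(v)+k\,\dTL(v,u)\big\}.
\]
It suffices to prove that
\begin{equation}\label{eq:goal}
\limsup_n m_{n,k}(u)\le MS(u)\qquad\text{for every }k\in\N .
\end{equation}
Indeed, the same bound then holds along some $k_n\to\infty$, and almost minimizers for $m_{n,k_n}(u)$ form the required sequence. Since
\[
m_{n,k}(u)\le m_{n,k}(u^M)+k\|u-u^M\|_{L^1(\mu)}\quad\text{and}\quad MS(u^M)\le MS(u),
\]
we may assume that $u$ is bounded. Extend $u$ by Lemma \ref{lem:ext} and fix a Borel representative. For $r>0$ and $h\in B_r$, define the competitor
\[
u_{n,h}(x_i):=u(x_i+h).
\]

\emph{Step one: the mean energy.} Apply Lemma \ref{lem:slice} to each edge, with $x_0=x_i$ and $\xi=\xi_{ij}$, and then use \eqref{eq:sum}:
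\[
\int_{B_r}\G_n(u_{n,h})\,dh\le\iint\eta(|\xi_n|)\,\lambda_{\xi_n}\big(B(T_n(x),r+\e|\xi_n|)\big)\,w_n\,dx\,d\xi .
\]
We have $\lambda_\xi(\R^d)\le C(|\xi|+|\xi|^{p-q})$, and $|\xi_n-\xi|\le1$ for large $n$. The integrand therefore vanishes for $x$ outside a fixed ball and is at most
\[
C\,\eta\big((|\xi|-1)_+\big)\big(1+|\xi|+|\xi|^{p-q}\big),
\]
which is integrable in $\xi$ by (B). By \eqref{eq:lambda}, the map $\xi\mapsto\lambda_\xi$ is continuous in total variation. Also, the balls in the integrand eventually lie in any given neighborhood of $B(x,r)$. So for almost every $(x,\xi)$ the upper limit of the integrand is at most $\eta(|\xi|)\lambda_\xi(B(x,r))\rho(x)^2$. The reverse Fatou lemma and Fubini's theorem give
\[
\limsup_n\fint_{B_r}\G_n(u_{n,h})\,dh\le\int\frac{\Lambda(B(x,r))}{|B_r|}\rho(x)^2\,dx=\int\Big(\fint_{B(y,r)}\rho^2\,dx\Big)d\Lambda(y)=:R(r).
\]
Since $\rho$ is bounded and continuous off $\partial\Omega$, and $\Lambda(\partial\Omega)=0$, we have $R(r)\to\int_\Omega\rho^2\,d\Lambda=MS(u)$ as $r\to0$.

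\emph{Step two: the mean distance.} Take $\pi_n$ from Lemma \ref{lem:TL}. Then
\[
\dTL(u_{n,h},u)\le\int\big(|x-y|+|u(x)-u(x+h)|+|u(x+h)-u(y+h)|\big)\,d\pi_n(x,y).
\]
Recall that $\|u(\cdot+z)-u\|_{L^1(\R^d)}\le|z|\,|Du|(\R^d)$. Hence the second term contributes at most $Cr$, with $C$ independent of $r$, and the mean in $h$ of the third term is at most $C|x-y|/|B_r|$. It follows that
\[
\limsup_n\fint_{B_r}\dTL(u_{n,h},u)\,dh\le Cr .
\]

An infimum does not exceed a mean, so the two steps give $\limsup_n m_{n,k}(u)\le R(r)+Ckr$. Letting $r\to0$ proves \eqref{eq:goal}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Proof of the compactness result (Theorem \ref{thm:compact})}\label{sec:compact}

Let $|u_n|\le M$ with $M>0$, and choose $s>0$ with $\eta(s)>0$. Apply \eqref{eq:key} with $\tau=1$, $[a,b]=[-M,M]$ and $L=\min\{\alpha,\zeta(1)/(2M)\}$. With this choice $H(L)$ is finite also when $p=1$.

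Fix a smooth open set $U\Subset\Omega$. For large $n$, $x\in U$ and $|\xi|\le s/2$, we have $|\xi_n|\le s$ and $w_n\ge c>0$. So \eqref{eq:rep} gives
\[
\int_{B_{s/2}}\int_U|\Delta v_n|\,dx\,d\xi\le C\e .
\]
Let $\varphi$ be a mollifier supported in $B_{s/2}$, and let $\hat v_n(x):=\int v_n(x+\e\xi)\varphi(\xi)\,d\xi$. Then
\[
\hat v_n-v_n=\int\Delta v_n\,\varphi(\xi)\,d\xi,\qquad \nabla\hat v_n=-\frac1\e\int\Delta v_n\,\nabla\varphi(\xi)\,d\xi .
\]
Thus $\hat v_n-v_n\to0$ in $L^1(U)$, and $\hat v_n$ is bounded in $W^{1,1}(U)$. By Rellich's theorem, $v_n$ is relatively compact in $L^1(U)$. As $U$ is arbitrary and $|v_n|\le M$, it is relatively compact in $L^1(\Omega)$. Lemma \ref{lem:TL} concludes the proof. \qed

\section{The exponent $p=1$}\label{sec:p1}

For $p=1$ and bounded $u\in BV(\Omega)$, replace \eqref{eq:lambda} by
\[
\lambda_\xi:=\zeta'(0)|\xi|^{-q}\,|D_\xi u|\res(\Omega\setminus S_u)+\zeta\big(|\xi|^{-q}(u^+-u^-)\big)|\nu_u\cdot\xi|\,\Hd\res J_u .
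\]
Define $\Lambda$ from $\lambda_\xi$ as before, and set
\[
MS_1(u):=\int_\Omega\rho^2\,d\Lambda=\vartheta\zeta'(0)\int_{\Omega\setminus S_u}\rho^2\,d|Du|+\int_{J_u}\psi(u^+-u^-)\,\rho^2\,d\Hd ,
\]
where $\psi(z):=\int\zeta(|\xi|^{-q}z)\,|\xi\cdot e|\,\eta(|\xi|)\,d\xi$. Put $MS_1=+\infty$ on all other bounded functions, and $MS_1(u)=\sup_M MS_1(u^M)$ in general.

\begin{theorem}\label{thm:p1}
Let $p=1$ and $q\in[0,1)$, and assume (A), (B) and \eqref{eq:eps}. Almost surely, $\G_n$ $\Gamma$-converges to $MS_1$ in the $TL^1$ sense.
\end{theorem}

\begin{proof}
We list the changes to Section \ref{sec:gamma}.

\emph{Lower bound.} In Lemma \ref{lem:key} take $\tau=s^{-q}(b-a)$ and $L=\alpha$. Then $L(b-a)=\zeta(\tau)$ and $H(L)=0$, so \eqref{eq:limit} becomes
\[
\frac{\zeta(s^{-q}(b-a))}{b-a}\,|D_\xi u^{a,b}|\le\kappa\qquad\text{for all }a<b .
\]
As before, $D_\xi u$ is a Radon measure. Let $u\in BV_{\rm loc}(\Omega)$. Covering $\Omega\setminus S_u$ by sets $\{a<\tilde u<b\}$ and letting $b-a\to0$ gives $\kappa\ge\zeta'(0)s^{-q}|D_\xi u|$ on $\Omega\setminus S_u$. On $J_u$, the supremum over rational $a,b$ with $u^-\le a<b\le u^+$ gives $\kappa\ge\zeta(s^{-q}(u^+-u^-))|\nu_u\cdot\xi|\Hd$. By concavity of $\zeta$, we again have $\kappa\ge(|\xi|/s)^q\lambda_\xi$.

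The proof of Proposition \ref{prop:liminf} now applies, without the claim $D^cu=0$. At its end, $\Lambda(\Omega)<\infty$ implies $u\in BV(\Omega)$, because $u$ is bounded and $\psi(z)/z$ is positive and nonincreasing.

\emph{Upper bound.} Extend $u$ to a bounded function in $BV(\R^d)$ with $|Du|(\partial\Omega)=0$, as in Appendix \ref{sec:app}. Then $\lambda_\xi\le\zeta'(0)|\xi|^{1-q}|Du|$. So $\Lambda$ is finite, $\Lambda(\partial\Omega)=0$, and $\xi\mapsto\lambda_\xi$ is continuous in total variation by dominated convergence. Since $\zeta$ is subadditive, \eqref{eq:1d} holds with
\[
\lambda^y:=\zeta'(0)|\xi|^{-q}|Dg|\res(\R\setminus J_g)+\zeta\big(|\xi|^{-q}(g^+-g^-)\big)\mathcal H^0\res J_g .
\]
This gives Lemma \ref{lem:slice}, and the proof of Proposition \ref{prop:limsup} is unchanged.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:ext}}\label{sec:app}

This is the usual extension by reflection; compare \cite[Proposition 3.21]{AFP}. Let $u\in BV(\Omega)$ be bounded. After a smooth partition of unity, there are two cases. If $u$ has compact support in $\Omega$, extend it by zero. Otherwise $u$ vanishes outside a compact subset of a boundary chart $\Psi(B'\times(-r,r))$. Here $\Psi(x',t)=(x',\gamma(x')+t)$ in suitable coordinates, $\gamma$ is Lipschitz, and $\Omega$ corresponds to $t>0$. Reflect $u\circ\Psi$ evenly in $t$, compose with $\Psi^{-1}$, and extend by zero.

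An even function has equal traces on the two sides of $\{t=0\}$, so its derivative does not charge that hyperplane. Moreover, $|D(w\circ\Psi^{-1})|\le C\,\Psi_\#|Dw|$ for bi-Lipschitz $\Psi$ \cite[Theorem 3.16]{AFP}. The resulting extension $\bar u$ is therefore bounded, lies in $BV(\R^d)$, and satisfies $|D\bar u|(\partial\Omega)=0$.

If $u\in SBV^p(\Omega)$, then $|Du|\le|\nabla u|\Ld+2\|u\|_\infty\Hd\res J_u$. The same change of variables estimate gives
\[
|D\bar u|\le G\,\Ld+C\,\Hd\res E .
\]
Here $G\in L^p(\R^d)$, and $E$ is the union of $J_u$ and finitely many bi-Lipschitz images of subsets of $J_u$. Hence $\bar u\in SBV^p(\R^d)$, with $\Hd(J_{\bar u})\le C\Hd(J_u)$ and $\Hd(J_{\bar u}\cap\partial\Omega)=0$. Thus $\Lambda(\partial\Omega)=0$, and $MS(u)<\infty$ implies $\Lambda(\R^d)<\infty$, also when $\Theta=\infty$. \qed

\end{document}
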